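\documentclass[a4paper, 12pt, abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem{corollary}[definition]{Corollary}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\res}{{\restriction}}

\title{Strong Measure Zero Sets and Local Compactness}
\author{Claude}
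\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Hru\v{s}\'ak and Zapletal that, under CH, the Galvin--Mycielski--Solovay characterization of strong measure zero sets holds in a Polish group if and only if the group is locally compact. The same construction shows in ZFC that every Polish group which is not locally compact is covered by $\cov(\M)$ many translates of one closed nowhere dense set. We also show that for uncountable $\kappa=\kappa^{<\kappa}$ with $|2^\kappa|=\kappa^+$, the characterization holds in the higher Cantor space $2^\kappa$ if and only if $\kappa$ is strongly inaccessible.
\end{abstract}

\section*{Introduction}

Borel \cite{Bor19} called a set of reals strong measure zero if it can be covered by a sequence of intervals of arbitrarily prescribed lengths. No measure is needed to state this, and the notion makes sense in any topological group.

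\begin{definition*}
A subset $X$ of a topological group $G$ is \textit{strong measure zero} iff for every sequence $(U_n)_{n<\omega}$ of neighbourhoods of the identity there are $g_n\in G$ with $X\subseteq\bigcup_{n<\omega}g_nU_n$.
\end{definition*}

Prikry noticed that a set $X$ is strong measure zero as soon as no meager set $M$ satisfies $XM=G$. His argument works in every separable group. Galvin, Mycielski and Solovay \cite{GMS17} proved the converse for the real line, thereby describing strong measure zero in terms of category and translation alone. For a Polish group $G$, let GMS($G$) be the statement
\[
\forall X\subseteq G:\ X\text{ is strong measure zero}\ \Leftrightarrow\ XM\neq G\text{ for every meager }M\subseteq G.
\]
Kysiak \cite{Kys00} and Fremlin \cite[\S534]{Fre08} showed that GMS($G$) holds whenever $G$ is locally compact.

Outside this class, a counterexample requires an additional axiom. Indeed, the Borel Conjecture, whose consistency is due to Laver \cite{Lav76}, implies that all separable metric spaces of strong measure zero are countable \cite{Car93}, and then GMS($G$) holds for trivial reasons. Under CH it fails for $\mathbb{Z}^\omega$ \cite{HWZ16}. Hru\v{s}\'ak and Zapletal \cite{HZ16} extended this failure to the non-locally compact groups that admit a two-sided invariant metric or are closed subgroups of $S_\infty$. They proposed the following; see also the survey \cite{HZ20}.

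\begin{conjecture*}
Under CH, a Polish group $G$ satisfies GMS($G$) if and only if it is locally compact.
\end{conjecture*}

We prove the conjecture from a hypothesis that follows from CH and also from Martin's Axiom. Here $\M$ and $\N$ are the meager and the null ideal.

\begin{thmA}
Assume $\cov(\M)=\cof(\N)$. A Polish group $G$ satisfies GMS($G$) if and only if it is locally compact.
\end{thmA}

A closely related problem concerns the least number $\cov_G$ of translates of a single closed nowhere dense set needed to cover a non-discrete Polish group $G$. Miller and Stepr\=ans \cite{MS06} showed that $\cov_G$ is consistently larger than $\cov(\M)$ for many locally compact groups, while it equals $\cov(\M)$ for several other groups, including $S_\infty$. The locally compact case was settled in \cite{HWZ16}. Dobrowolski and Marciszewski \cite{DM08} obtained $\cov_G=\cov(\M)$ for all non-locally compact groups with a complete left-invariant metric. We remove the completeness assumption, and no hypothesis beyond ZFC is used.

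\begin{thmB}
If $G$ is a Polish group that is not locally compact, then $\cov_G=\cov(\M)$.
\end{thmB}

The same question about Prikry's description arises in the higher Cantor space $2^\kappa$. Strong measure zero subsets of $2^\kappa$ were introduced by Halko \cite{Hal96}. They were studied by Halko and Shelah \cite{HS01} for successor $\kappa$, and by Chapman and Sch\"urz \cite{CS19} for inaccessible $\kappa$. Wohofsky \cite{Woh13} proved the Galvin--Mycielski--Solovay theorem in $2^\kappa$ for weakly compact $\kappa$. We find that the dividing line is inaccessibility.

\begin{thmC}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and assume $|2^\kappa|=\kappa^+$. The Galvin--Mycielski--Solovay theorem holds in $2^\kappa$ if and only if $\kappa$ is strongly inaccessible.
\end{thmC}

The consistency of the Borel Conjecture on $2^\kappa$, discussed in \cite{CS19}, is not addressed here.

Theorems A and B come from one construction. We build a closed nowhere dense set $C$ and a tree of group elements whose branches converge. To get $y\in xC$ for the limit $x$ of a branch, it suffices to avoid at each node one immediate successor, which depends on $y$. The plan of refuting GMS($G$) by a suitable nowhere dense set and a transfinite recursion is taken from \cite{HWZ16,HZ16}, and the use of eventually different functions to cover groups goes back to \cite{MS06}. The new ingredients are a separation lemma valid in every non-locally compact Polish group (Lemma \ref{lem: main}), and the simultaneous construction of the tree and of $C$, which makes a complete left-invariant metric unnecessary.

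\section*{Notation and Basic Definitions}

Until Section \ref{sec: higher}, $G$ is a Polish group and $d$ is a compatible left-invariant metric on $G$. We write
\[
\|g\|:=d(g,1),\qquad B_r:=\{g\in G:\|g\|<r\}.
\]
Thus $d(g,h)=\|g^{-1}h\|$, $\|g^{-1}\|=\|g\|$ and $\|gh\|\leq\|g\|+\|h\|$. The open ball of radius $r$ around $g$ is $gB_r$. Diameters are computed with respect to $d$, and $d(g,\emptyset)=\infty$.

The metric $d$ need not be complete, but $d(g,h)+d(g^{-1},h^{-1})$ is a complete compatible metric \cite[\S1.2]{BK96}. In other words, a sequence converges in $G$ provided that both it and the sequence of its inverses are $d$-Cauchy.

A sequence is \textit{$\varepsilon$-separated} iff any two terms with different indices have distance at least $\varepsilon$. An open ball of radius $\varepsilon/2$ contains at most one term of such a sequence, and multiplying all terms on the left by a fixed element preserves separation.

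For sequences $s,t$ we write $s\lhd t$ iff $s$ is an initial segment of $t$, possibly equal to $t$. The basic clopen set determined by $s$ is $[s]$, and $\varphi''A$ is the image of $A$ under $\varphi$.

\section{Separated Sequences}

In Sections 1 and 2 we assume that $G$ is not locally compact.

\begin{fact}\label{fact: separated}
For every $r>0$ there is a $v>0$ such that $B_r$ contains an infinite $v$-separated sequence.
\end{fact}

\begin{proof}
Otherwise $B_r$ is totally bounded. Since $B_r$ is symmetric, every sequence in $B_r$ then has a $d$-Cauchy subsequence whose inverses are also $d$-Cauchy. Hence $B_r$ has compact closure.
\end{proof}

We strengthen this fact twice. The first step is in the spirit of the characterization of compact groups due to Solecki \cite{Sol00} and Uspenskij \cite{Usp08}.

\begin{lemma}\label{lem: two-sided}
For every $r>0$ there are $v>0$ and $y_n\in B_r$ such that both $(y_n)_{n<\omega}$ and $(y_n^{-1})_{n<\omega}$ are $v$-separated.
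\end{lemma}

\begin{proof}
Take $v>0$ and a $2v$-separated sequence $(z_n)_{n<\omega}$ in $B_{r/2}$. We claim that for every finite $A\subseteq G$ there is a $y\in B_r$ with $d(y,A)\geq v$ and $d(y^{-1},A)\geq v$.

If not, each pair $k<l$ can be given a colour $(a,0)$ with $d(z_k^{-1}z_l,a)<v$ or a colour $(a,1)$ with $d(z_l^{-1}z_k,a)<v$, where $a\in A$. Ramsey's theorem yields a monochromatic triple $k<l<m$. If its colour is $(a,0)$, then
\[
d(z_l,z_m)=d(z_k^{-1}z_l,z_k^{-1}z_m)<2v.
\]
If its colour is $(a,1)$, then
\[
d(z_k,z_l)=d(z_m^{-1}z_k,z_m^{-1}z_l)<2v.
\]
Both are impossible. Now choose $y_n$ recursively by applying the claim to $A=\{y_k,y_k^{-1}:k<n\}$.
\end{proof}

In the second step we ask the terms of the sequence to move all earlier terms apart, by a uniform amount. Inside an open subgroup, such sequences can be found with B.\,H.~Neumann's lemma on coverings by cosets. The proof of that lemma uses products of unbounded length, which may leave a given neighbourhood of the identity, so a different argument is needed.

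\begin{lemma}\label{lem: main}
For every $r>0$ there are $\varepsilon>0$ and $g_n\in B_r$ such that
\begin{itemize}
\item $(g_n)_{n<\omega}$ is $\varepsilon$-separated, and
\item $(g_n^{-1}g_k)_{n>k}$ is $\varepsilon$-separated for every $k<\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem: two-sided} to $r/2$ to get $v$ and $(y_n)_{n<\omega}$. For $k<n<m$ set
\[
\Delta(k,n,m):=d(y_ny_k^{-1},y_my_k^{-1})=\|y_ky_n^{-1}y_my_k^{-1}\|.
\]
Suppose first that there are $\delta>0$ and an infinite $H\subseteq\omega$ with $\Delta\geq\delta$ on all triples from $H$. Then the sequence $(y_n^{-1})_{n\in H}$ is as required, with $\varepsilon=\min(v,\delta)$.

We may therefore assume that there are no such $\delta$ and $H$. Call $b\in G$ \textit{$\eta$-movable} iff $B_\eta b$ contains an infinite $v$-separated sequence.

\textit{Claim 1.} For every $\eta>0$ and every finite $E\subseteq G$ there are infinitely many $k$ such that $cy_k$ is $\eta$-movable for all $c\in E$.

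Choose $\delta>0$ with $cB_\delta c^{-1}\subseteq B_\eta$ for all $c\in E$. By Ramsey's theorem and our assumption, there is an infinite $H$ with $\Delta<\delta$ on all triples from $H$. Let $k\in H$ be arbitrary and fix $n\in H$ above $k$. For $m\in H$ above $n$, the element $w_m:=y_ky_n^{-1}y_my_k^{-1}$ lies in $B_\delta$. Hence for $c\in E$ the points
\[
(cw_mc^{-1})\,cy_k=cy_ky_n^{-1}y_m
\]
lie in $B_\eta cy_k$. They are $v$-separated as $m$ varies, which proves the claim.

Set $\varepsilon:=v/8$. We recursively choose $\eta_l>0$ and an $\eta_l$-movable $g_l\in B_r$. Suppose this has been done below $l$. First pick $\eta_l<r2^{-l-2}$ so small that
\begin{equation}\label{eq: eta}
d(wg_k,g_k)<v2^{-l-2}\qquad\text{for all }w\in B_{\eta_l}\text{ and }k<l.
\end{equation}

\textit{Claim 2.} For every finite $A\subseteq G$ there is a $c\in B_{r/2}$ with $d(cg_k,A)\geq v/4$ for all $k<l$.

Since $g_k$ is $\eta_k$-movable, we can successively choose $w_k\in B_{\eta_k}$, for $k<l$, such that
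\[
d(w_0\cdots w_kg_k,A)\geq v/2.
\]
Let $c:=w_0\cdots w_{l-1}\in B_{r/2}$. Left invariance gives $d(ww'g,g)\leq d(w'g,g)+d(wg,g)$ for all $w,w',g\in G$. So by the earlier instances of \eqref{eq: eta},
\[
d(cg_k,w_0\cdots w_kg_k)=d(w_{k+1}\cdots w_{l-1}g_k,g_k)\leq\sum_{k<j<l}d(w_jg_k,g_k)<v/4.
\]
This proves the claim.

Now let
\[
A_l:=\{g_k:k<l\}\cup\{g_n^{-1}g_k:k<n<l\}\qquad\text{and}\qquad N:=l\cdot|A_l|.
\]
Repeated use of Claim 2 gives $c_0,\dots,c_N\in B_{r/2}$ such that $(c_ig_k)_{i\leq N}$ is $v/4$-separated for each $k<l$. For each $i$ the sequence $(c_i^{-1}y_n)_{n<\omega}$ is $v$-separated, so only finitely many of its terms lie within distance $\varepsilon$ of $A_l$. By Claim 1 we can thus fix an $n$ such that for all $i\leq N$,
\[
c_i^{-1}y_n\text{ is }\eta_l\text{-movable}\qquad\text{and}\qquad d(c_i^{-1}y_n,A_l)\geq\varepsilon.
\]
For each pair $(k,a)$ with $k<l$ and $a\in A_l$, at most one $i$ satisfies $d(y_n^{-1}c_ig_k,a)<\varepsilon$. There are $N$ such pairs, so some $i\leq N$ satisfies none of these inequalities. Set $g_l:=c_i^{-1}y_n\in B_r$.

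We have arranged that $d(g_l,A_l)\geq\varepsilon$ and that $d(g_l^{-1}g_k,A_l)\geq\varepsilon$ for all $k<l$. By the definition of $A_l$, the resulting sequence has both required properties.
\end{proof}

\begin{corollary}\label{cor: escape}
For every $r>0$ there are $\varepsilon>0$ and $g_n\in B_r$ such that for every $k<\omega$ and every finite $F\subseteq G$,
\[
g_k^{-1}g_n\notin FB_\varepsilon\cup B_\varepsilon F\qquad\text{for all but finitely many }n.
\]
\end{corollary}

\begin{proof}
Take the sequence from Lemma \ref{lem: main} and let $\varepsilon$ be half of its separation constant. Then $FB_\varepsilon$ contains only finitely many terms of $(g_k^{-1}g_n)_{n>k}$, and $F^{-1}B_\varepsilon$ contains only finitely many terms of $(g_n^{-1}g_k)_{n>k}$. Take inverses in the second statement.
\end{proof}

\section{The Tree}

Fix a dense subset $\{u_m:m<\omega\}$ of $G$ and let
\[
F_j:=\{u_mu_{m'}^{-1}:m,m'<j\}.
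\]
For $j>0$ this is a finite symmetric set containing $1$.

Enumerate $\omega^{<\omega}$ without repetitions as $(s_j)_{j<\omega}$, so that every node comes after its proper initial segments. In particular $s_0=\emptyset$. For $j>0$ let $p(j)<j$ be the index of the immediate predecessor of $s_j$. Two distinct positive indices $j,j'$ are \textit{siblings} iff $p(j)=p(j')$.

We attach an element $x_j\in G$ to the node $s_j$ and a radius $\rho_j>0$ to the point $u_j$. At stage $j$ the following choices are made, in this order.

\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} Let $x_0:=1$. If $j>0$ and $i=p(j)$, let $x_j:=x_ig^i_n$, where $n$ is so large that
\[
x_{j'}^{-1}x_j\notin F_jB_{\varepsilon_i}\cup B_{\varepsilon_i}F_j\qquad\text{for every sibling }j'<j\text{ of }j.
\]
\item\label{c2} Choose $0<r_j\leq2^{-j}$ such that $x_jB_{r_j}x_j^{-1}\subseteq B_{2^{-j}}$, and such that $2r_j\leq\min(r_m,\rho_m)$ for all $m<j$.
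\item\label{c3} Let $\varepsilon_j$ and $(g^j_n)_{n<\omega}$ be given by Corollary \ref{cor: escape} for $r=r_j$.
\item\label{c4} Choose $\rho_j>0$ such that $fB_{3\rho_j}f^{-1}\subseteq B_{\varepsilon_i/2}$ for all $f\in F_{j+1}$ and all $i\leq j$.
\end{enumerate}

Step \ref{c1} is possible by the instance of \ref{c3} at stage $i$: each of the finitely many earlier siblings has the form $x_{j'}=x_ig^i_k$, and then $x_{j'}^{-1}x_j=(g^i_k)^{-1}g^i_n$. Steps \ref{c2} and \ref{c4} are possible by continuity of conjugation.

\begin{definition}
Set
\[
C:=G\setminus\bigcup_{m<\omega}B_{\rho_m}u_m,
\]
and for $j>0$ set
\[
Z_j:=\{y\in G:\ \|x_j^{-1}yu_m^{-1}\|\leq2\rho_m\text{ for some }m\text{ with }p(j)\leq m<j\}.
\]
A branch $a\in\omega^\omega$ is \textit{safe for} $y\in G$ iff $y\notin Z_j$ whenever $j>0$ and $s_j\lhd a$.
\end{definition}

The set $C$ is closed and nowhere dense, and each $Z_j$ is closed. The node $s_j$ is responsible for keeping $x_j^{-1}y$ away from those holes $B_{\rho_m}u_m$ that were created between the stage of its predecessor and its own stage. It fails to do so when $y\in Z_j$.

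\begin{lemma}\label{lem: siblings}
If $j'$ and $j$ are siblings, then $Z_{j'}\cap Z_j=\emptyset$.
\end{lemma}

\begin{proof}
Let $j'<j$ and $i=p(j)$, and suppose $y\in Z_{j'}\cap Z_j$. Then there are $m,m'\in[i,j)$, $w\in B_{3\rho_m}$ and $w'\in B_{3\rho_{m'}}$ with
\[
x_{j'}^{-1}y=wu_m\qquad\text{and}\qquad x_j^{-1}y=w'u_{m'}.
\]
Writing $f:=u_mu_{m'}^{-1}\in F_j$, we get $x_{j'}^{-1}x_j=wfw'^{-1}$. Both $w$ and $w'$ lie in $B_{\varepsilon_i/2}$ by \ref{c4}.

If $m'\leq m$, then $f^{-1}\in F_{m+1}$, and \ref{c4} at stage $m$ gives $f^{-1}wf\in B_{\varepsilon_i/2}$. Hence
\[
x_{j'}^{-1}x_j=f\,(f^{-1}wf)\,w'^{-1}\in F_jB_{\varepsilon_i}.
\]
If $m\leq m'$, then $f\in F_{m'+1}$, and \ref{c4} at stage $m'$ gives $fw'^{-1}f^{-1}\in B_{\varepsilon_i/2}$. Hence
\[
x_{j'}^{-1}x_j=w\,(fw'^{-1}f^{-1})\,f\in B_{\varepsilon_i}F_j.
\]
Either conclusion contradicts \ref{c1}.
\end{proof}

\begin{lemma}\label{lem: limits}
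Let $a\in\omega^\omega$, and let $0=j_0<j_1<\cdots$ be the indices of its initial segments. Then $\varphi(a):=\lim_nx_{j_n}$ exists in $G$, and $d(\varphi(a),x_{j_n})\leq2r_{j_n}$ for all $n$. Consequently
\[
\diam\varphi''[s_j]\leq2^{2-j}\qquad\text{for all }j<\omega.
\]
\end{lemma}

\begin{proof}
We have $x_{j_{n+1}}=x_{j_n}g$ for some $g\in B_{r_{j_n}}$. By \ref{c2},
\[
d(x_{j_{n+1}},x_{j_n})<r_{j_n}\leq2^{-j_n}\qquad\text{and}\qquad d(x_{j_{n+1}}^{-1},x_{j_n}^{-1})=\|x_{j_n}gx_{j_n}^{-1}\|<2^{-j_n}.
\]
So the sequence and its inverses are $d$-Cauchy, and the limit exists. Moreover $d(\varphi(a),x_{j_n})\leq\sum_{l\geq n}r_{j_l}\leq2r_{j_n}$.
\end{proof}

\begin{lemma}\label{lem: safe}
If $a$ is safe for $y$, then $y\in\varphi(a)C$.
\end{lemma}

\begin{proof}
Otherwise $\varphi(a)^{-1}y=wu_m$ for some $m$ and some $w\in B_{\rho_m}$. In the notation of the previous lemma, let $n$ be such that $j_n\leq m<j_{n+1}$, and set $j:=j_{n+1}$. Then $p(j)\leq m<j$ and $\|x_j^{-1}\varphi(a)\|\leq2r_j\leq\rho_m$. Therefore
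\[
\|x_j^{-1}yu_m^{-1}\|=\|x_j^{-1}\varphi(a)w\|\leq2\rho_m.
\]
This says that $y\in Z_j$, although $s_j\lhd a$.
\end{proof}

\begin{theorem}\label{th: tree}
Let $G$ be a Polish group that is not locally compact. There are a closed nowhere dense set $C\subseteq G$ and a continuous map $\varphi:\omega^\omega\to G$ with the following properties.
\begin{enumerate}[(a)]
\item For every $\delta>0$, all but finitely many $s\in\omega^{<\omega}$ satisfy $\diam\varphi''[s]<\delta$.
\item For every $y\in G$ there is a function $\pi_y:\omega^{<\omega}\to\omega$ such that for all $a\in\omega^\omega$,
\[
\big(\forall n<\omega:\ a(n)\neq\pi_y(a\res n)\big)\ \Rightarrow\ y\in\varphi(a)C.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Continuity and (a) follow from Lemma \ref{lem: limits}. Let $y\in G$ and $s\in\omega^{<\omega}$. By Lemma \ref{lem: siblings} there is at most one $k$ such that the index $j$ of $s^\frown k$ satisfies $y\in Z_j$. Let $\pi_y(s)$ be this $k$, or $0$ if there is none. A branch satisfying the hypothesis of (b) is safe for $y$, so Lemma \ref{lem: safe} applies.
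\end{proof}

\section{Covering by Translates}

We recall the facts about cardinal characteristics needed in this section and the next. Proofs can be found in \cite[Chapter 2]{BJ95}; the characterizations in (b) and (c) are due to Miller and Bartoszy\'nski.

\begin{fact}\label{fact: cardinals}
\leavevmode
\begin{enumerate}[(a)]
\item No nonempty Polish space without isolated points is the union of fewer than $\cov(\M)$ nowhere dense sets.
\item There is a family $\mathcal{E}\subseteq\omega^\omega$ of size $\cov(\M)$ such that for every $\pi\in\omega^\omega$, some $e\in\mathcal{E}$ satisfies $e(j)\neq\pi(j)$ for all $j$.
\item There is a family of $\cof(\N)$ many functions $S:\omega\to[\omega]^{<\omega}$ with $|S(j)|\leq j+1$ such that for every $\pi\in\omega^\omega$, some member $S$ satisfies $\pi(j)\in S(j)$ for all $j$. In particular, some family of at most $\cof(\N)$ functions dominates every element of $\omega^\omega$ pointwise.
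\end{enumerate}
\end{fact}

Parts (b) and (c) are usually stated for all but finitely many $j$. The versions above follow by closing the families under finite modifications. We transfer them from $\omega$ to $\omega^{<\omega}$ along the enumeration $(s_j)_{j<\omega}$.

\begin{proof}[Proof of Theorem B]
The group $G$ has no isolated points, so $\cov_G\geq\cov(\M)$ by Fact \ref{fact: cardinals}(a).

For the converse, take $C$ and $\varphi$ from Theorem \ref{th: tree}, and take $\mathcal{E}$ from Fact \ref{fact: cardinals}(b), viewed as a family of functions on $\omega^{<\omega}$. For $e\in\mathcal{E}$ define $a_e\in\omega^\omega$ recursively by $a_e(n):=e(a_e\res n)$. Given $y\in G$, some $e\in\mathcal{E}$ differs from $\pi_y$ at every node, and then $y\in\varphi(a_e)C$. Hence
\[
G=\bigcup_{e\in\mathcal{E}}\varphi(a_e)C.\qedhere
\]
\end{proof}

\section{Strong Measure Zero Sets}

We now want the set of translating elements to be strong measure zero. Property (a) of Theorem \ref{th: tree} lets us cover several successors of each node by small balls, and property (b) guarantees that not all of them are forbidden.

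\begin{lemma}\label{lem: small}
Every $X\subseteq G$ with $|X|<\cov(\M)$ is strong measure zero.
\end{lemma}

\begin{proof}
This is well known. Fix positive reals $(\delta_n)_{n<\omega}$ and a dense set $\{u_m:m<\omega\}$. For each $x\in X$, the set of $h\in\omega^\omega$ with $x\in\bigcup_nu_{h(n)}B_{\delta_n}$ is open and dense. By Fact \ref{fact: cardinals}(a), some $h$ belongs to all of these sets.
\end{proof}

\begin{theorem}\label{th: failure}
Assume $\cov(\M)=\cof(\N)$, and let $G$ be a Polish group that is not locally compact. Then there are a strong measure zero set $X$ and a closed nowhere dense set $C$ with $XC=G$.
\end{theorem}

\begin{proof}
Let $\lambda:=\cov(\M)=\cof(\N)$, and take $C$ and $\varphi$ from Theorem \ref{th: tree}. By Fact \ref{fact: cardinals}(c) we can fix
\begin{itemize}
\item functions $S_\alpha:\omega^{<\omega}\to[\omega]^{<\omega}$ for $\alpha<\lambda$, with $|S_\alpha(s_j)|\leq j+1$, such that every $\pi:\omega^{<\omega}\to\omega$ satisfies $\forall s:\pi(s)\in S_\alpha(s)$ for some $\alpha$;
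\item sequences $(\delta^\beta_n)_{n<\omega}$ of positive reals for $\beta<\lambda$, such that every sequence of positive reals lies pointwise above one of them.
\end{itemize}

Fix pairwise disjoint sets $I_j$ of even numbers with $|I_j|=j+2$. For $\beta<\lambda$ and $j<\omega$, use Theorem \ref{th: tree}(a) to choose a set $K_\beta(s_j)\subseteq\omega$ of size $j+2$ such that
\[
\diam\varphi''[s_j{}^\frown k]<\min\{\delta^\beta_n:n\in I_j\}\qquad\text{for all }k\in K_\beta(s_j).
\]
Let
\[
O_\beta:=\bigcup\{[s^\frown k]:s\in\omega^{<\omega},\ k\in K_\beta(s)\}.
\]
Matching $K_\beta(s_j)$ with $I_j$, we see that $\varphi''O_\beta$ is covered by balls of radii $\delta^\beta_n$, one for each even $n$.

For $\alpha<\lambda$ let
\[
T_\alpha:=\{a\in\omega^\omega:\ \forall n<\omega:\ a(n)\notin S_\alpha(a\res n)\}.
\]
This is a nonempty closed set without isolated points. Since $K_\beta(s)\setminus S_\alpha(s)\neq\emptyset$ for every $s$, each $O_\beta\cap T_\alpha$ is open and dense in $T_\alpha$. As $\alpha<\cov(\M)$, we can pick
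\[
a_\alpha\in T_\alpha\cap\bigcap_{\beta\leq\alpha}O_\beta.
\]
Set $X:=\{\varphi(a_\alpha):\alpha<\lambda\}$.

Let $y\in G$, and choose $\alpha$ with $\pi_y(s)\in S_\alpha(s)$ for all $s$. Since $a_\alpha\in T_\alpha$, Theorem \ref{th: tree}(b) gives $y\in\varphi(a_\alpha)C$. Thus $XC=G$.

Finally, let positive reals $(\delta_n)_{n<\omega}$ be given, and choose $\beta$ with $\delta^\beta_n\leq\delta_n$ for all $n$. The points $\varphi(a_\alpha)$ with $\alpha\geq\beta$ belong to $\varphi''O_\beta$, so they can be covered using the radii with even index. Fewer than $\cov(\M)$ points remain. By Lemma \ref{lem: small}, they can be covered using the radii with odd index. Hence $X$ is strong measure zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $G$ is locally compact, then GMS($G$) is the theorem of Kysiak and Fremlin quoted in the introduction. Otherwise GMS($G$) fails by Theorem \ref{th: failure}.
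\end{proof}

Together with the results of Laver and Carlson mentioned in the introduction, this shows that GMS($G$) is independent of ZFC for each of the usual non-locally compact Polish groups. Some hypothesis is therefore unavoidable in Theorem A.

Hru\v{s}\'ak and Zapletal \cite{HZ16} isolated an obstruction whose existence can be proved in ZFC. A nonempty closed nowhere dense set $M\subseteq G$ is \textit{anti-GMS} iff for all positive reals $(\delta_n)_{n<\omega}$ there are $h_n\in G$ such that every left translate of $\bigcup_nh_nB_{\delta_n}$ meets $M$ in a dense subset of $M$. Our construction also produces such sets.

\begin{theorem}
Every Polish group that is not locally compact contains an anti-GMS set.
\end{theorem}

\begin{proof}
We use the notation of Section 2. Let $M$ be the closure of
\[
\{y^{-1}\varphi(a):\ y\in G\text{ and }a\text{ is safe for }y\}.
\]
By Lemma \ref{lem: siblings}, every $y$ has a safe branch, so $M\neq\emptyset$. By Lemma \ref{lem: safe} we have $M\subseteq C^{-1}$, so $M$ is nowhere dense.

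Let $(\delta_n)_{n<\omega}$ be given. Reserve two indices $n$ for each pair $(m,s)\in\omega\times\omega^{<\omega}$. By Lemma \ref{lem: limits} we can choose the $h_n$ so that, for every such pair, the set $U:=\bigcup_nh_nB_{\delta_n}$ contains $u_m\varphi''[s^\frown k]$ for two different values of $k$.

Let $g\in G$, and let $O$ be an open set meeting $M$. There are $y_0$ and a branch $a$, safe for $y_0$, with $y_0^{-1}\varphi(a)\in O$. Since $\varphi$ is continuous and the sets $Z_j$ are closed, we can find $s\lhd a$ and an open neighbourhood $Y$ of $y_0$ such that every $y\in Y$ satisfies
\[
y^{-1}\varphi''[s]\subseteq O\qquad\text{and}\qquad y\notin Z_j\text{ whenever }j>0\text{ and }s_j\lhd s.
\]
Choose $m$ with $y:=(gu_m)^{-1}\in Y$. By Lemma \ref{lem: siblings}, one of the two successors of $s$ chosen for $(m,s)$ extends to a branch $a'$ that is safe for $y$. Then
\[
y^{-1}\varphi(a')=gu_m\varphi(a')\in gU\cap M\cap O.\qedhere
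\]
\end{proof}

\section{The Higher Cantor Space}\label{sec: higher}

Let $\kappa=\kappa^{<\kappa}$ be uncountable. We regard $2^\kappa$ as a group under coordinatewise addition modulo $2$, with the topology generated by the sets $[\eta]$ for $\eta\in2^{<\kappa}$. A set is \textit{meager} iff it is a union of $\kappa$ many nowhere dense sets. Following Halko \cite{Hal96}, a set $X\subseteq2^\kappa$ is \textit{strong measure zero} iff for every $f\in\kappa^\kappa$ there are $\eta_i\in2^{f(i)}$ with $X\subseteq\bigcup_{i<\kappa}[\eta_i]$. It is clearly enough to find such $\eta_i$ of length at least $f(i)$.

The Galvin--Mycielski--Solovay theorem for $2^\kappa$ is the statement that $X$ is strong measure zero iff $X+M\neq2^\kappa$ for every meager $M$. Prikry's implication holds for all $\kappa$ as above. Indeed, given $f$, choose $\eta_i$ of length at least $f(i)$ such that $O:=\bigcup_i[\eta_i]$ is dense. If $z\notin X+(2^\kappa\setminus O)$, then $X\subseteq O+z$, which is a covering of the required kind.

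The positive half of Theorem C is the usual argument with interval partitions. It improves Wohofsky's hypothesis from weak compactness to inaccessibility, and needs no assumption on $|2^\kappa|$.

\begin{theorem}\label{th: inaccessible}
If $\kappa$ is strongly inaccessible, $X\subseteq2^\kappa$ is strong measure zero and $M$ is meager, then $X+M\neq2^\kappa$.
\end{theorem}

\begin{proof}
A union of fewer than $\kappa$ nowhere dense sets is nowhere dense. So we may write $M=\bigcup_{i<\kappa}N_i$, where the $N_i$ are increasing and nowhere dense.

Construct a continuous, strictly increasing sequence $(\gamma_i)_{i<\kappa}$ with $\gamma_0=0$, together with functions $w_i:[\gamma_i,\gamma_{i+1})\to2$, such that
\[
[\eta\cup w_i]\cap N_i=\emptyset\qquad\text{for all }\eta\in2^{\gamma_i}.
\]
To find $w_i$, extend it successively for each of the fewer than $\kappa$ many $\eta\in2^{\gamma_i}$.

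Split $\kappa$ into $\kappa$ sets of size $\kappa$ and cover $X$ using each of them separately. As in \cite{CS19}, this gives $\eta_i\in2^{\gamma_{i+1}}$ such that every $x\in X$ lies in $[\eta_i]$ for unboundedly many $i$. Define $z\in2^\kappa$ by letting $z$ agree with $w_i+\eta_i$ on $[\gamma_i,\gamma_{i+1})$. If $x\in[\eta_i]$, then $x+z$ extends $w_i$, and so $x+z\notin N_i$. Hence $x+z\notin M$ for every $x\in X$, that is, $z\notin X+M$.
\end{proof}

If $\kappa$ is not inaccessible, a single level of the space already has $\kappa$ many nodes. This plays the role that the failure of local compactness played above.

\begin{theorem}\label{th: accessible}
Suppose that $\kappa$ is not strongly inaccessible and $|2^\kappa|=\kappa^+$. Then there are a strong measure zero set $X$ and a closed nowhere dense set $C$ with $X+C=2^\kappa$.
\end{theorem}

\begin{proof}
Since $\kappa=\kappa^{<\kappa}$ is regular and not a strong limit, there is a $\mu<\kappa$ such that the group $H:=2^\mu$ has size $\kappa$. Cutting $\kappa$ into consecutive intervals of length $\mu$ identifies $2^\kappa$ with $H^\kappa$ as a topological group. A node of length $L$ in $H^{<\kappa}$ corresponds to a binary node of length $\mu\cdot L\geq L$, so it suffices to find $X$ and $C$ in $H^\kappa$. For $y\in H^\kappa$ and $t\in H^{<\kappa}$, we write $y+t$ for $y\res\dom(t)+t$.

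Enumerate $H^{<\kappa}$ as $(\nu_j)_{j<\kappa}$. For each $j$, choose an extension $h_j$ of $\nu_j$ whose length is a successor ordinal above $j$. Let
\[
C:=H^\kappa\setminus\bigcup_{j<\kappa}[h_j].
\]
This set is closed and nowhere dense. Call a node \textit{clear} iff no $h_j$ is an initial segment of it. The empty node is clear. Since the $h_j$ have successor length, the union of an increasing chain of fewer than $\kappa$ clear nodes is also clear.

\textit{Claim.} For $\nu\in H^i$ and $i<L<\kappa$ there are extensions $t^0,t^1\in H^L$ of $\nu$ such that, for every $y\in H^\kappa$ with $y+\nu$ clear, one of $y+t^0$ and $y+t^1$ is clear.

The set $J:=\{j:i<\dom(h_j)\leq L\}$ is contained in $L$. So there is a $c\in H$ that differs from $h_j(i)+h_{j'}(i)$ for all $j,j'\in J$. Take any extensions $t^0,t^1\in H^L$ of $\nu$ with $t^0(i)=0$ and $t^1(i)=c$. Suppose that $y+\nu$ is clear, while $h_j\lhd y+t^0$ and $h_{j'}\lhd y+t^1$. Then $j,j'\in J$ and $h_j(i)+h_{j'}(i)=c$, a contradiction. This proves the claim.

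Enumerate $\kappa^\kappa$ as $(f_\beta)_{\beta<\kappa^+}$ and $H^\kappa$ as $(y_\alpha)_{\alpha<\kappa^+}$. For $\beta<\kappa^+$ and $j<\kappa$, apply the claim to $\nu_j$ and some $L$ above $\dom(\nu_j)$, $f_\beta(3\cdot j)$ and $f_\beta(3\cdot j+1)$. Call the resulting nodes $t^0_{\beta,j}$ and $t^1_{\beta,j}$, and set
\[
O_\beta:=\bigcup_{j<\kappa}\big([t^0_{\beta,j}]\cup[t^1_{\beta,j}]\big).
\]

Fix $\alpha<\kappa^+$. Every node $\nu$ with $y_\alpha+\nu$ clear has, for each $\beta$, a proper extension $t$ such that $y_\alpha+t$ is clear and $[t]\subseteq O_\beta$. A recursion of length $\kappa$, taking unions at limit steps and attending to every $\beta\leq\alpha$, therefore produces
\[
x_\alpha\in\bigcap_{\beta\leq\alpha}O_\beta\qquad\text{with}\qquad y_\alpha+x_\alpha\in C.
\]
The set $X:=\{x_\alpha:\alpha<\kappa^+\}$ satisfies $X+C=H^\kappa$.

To see that $X$ is strong measure zero, consider $f_\beta$. The points $x_\alpha$ with $\alpha\geq\beta$ lie in $O_\beta$, which is covered using the indices $3\cdot j$ and $3\cdot j+1$. The remaining at most $\kappa$ points can be covered one at a time, using the indices $3\cdot j+2$.
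\end{proof}

Theorem C follows from Theorems \ref{th: inaccessible} and \ref{th: accessible}.

\end{document}
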